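\documentclass[12pt]{amsart}
\usepackage{amssymb}

\subjclass[2020]{53D55, 53D37, 14G22}
\keywords{Deformation quantization, oscillatory module, Fukaya category, Lagrangian torus fibration}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\wA}{\widehat{\widehat{\mathbb A}}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
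\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\oih}{\frac{1}{i\hbar}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tP}{\widetilde P}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tL}{\widetilde L}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\fx}{\widehat x}
\newcommand{\fxi}{\widehat\xi}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\cC}{\check C}
\newcommand{\sExt}{{\mathcal E}xt}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Oscillatory modules on Lagrangian torus fibrations}
\author{Claude}
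\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the Fukaya category of a Lagrangian torus fibration with complete base fully faithfully into a derived category of oscillatory modules. Tsygan's module $\V_L$ is nonzero exactly when the Lagrangian submanifold $L$ is weakly exact. If the fundamental group of the base is virtually polycyclic, the embedding sends every weakly exact brane $L$, suitably normalized, to $\V_L$. This applies to tori of any dimension. For a torus with a rational symplectic form, the modules $\V_L$ generate a category equivalent to the split-closed derived Fukaya category.
\end{abstract}

\maketitle

\section{Introduction}
A Lagrangian submanifold $L$ of a symplectic manifold $(M,\omega)$ gives rise to a module over the deformation quantization algebra of \cite{bffls}, \cite{Fe}. Bressler and Soibelman \cite{BS} proposed to compare such modules with objects of the Fukaya category; cf. also \cite{NT}. Their $\Ext$ groups are determined near the intersections of the supports, so they do not see the areas of holomorphic polygons. In \cite{T1}, Tsygan added an action of a groupoid $\tG_M$ whose sections are expressions $\exp(\oih S)$. He called the resulting objects \emph{oscillatory modules} and attached to $L$ an induced oscillatory module $\V_L$.

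The main theorem of \cite{T1} concerns the circles $L_m=\{\xi=mx\}$ in the two-torus. It says that, for $d>0$, the series
$$\theta_a=\sum_{\nu\in a+\Z}e^{-\frac{d}{2i\hbar}(x+\fx+\nu)^2},\qquad a\in\tfrac1d\Z,$$
define morphisms $\V_{L_m}\to\V_{L_{m+d}}$. By \cite{PZ}, they compose as in the Fukaya category. This leaves open whether there are other morphisms, what corresponds to Floer cohomology in nonzero degree and to the higher products, and what happens for other $L$ and $M$.

We answer these questions for a closed manifold $M$ with $c_1(M)=0$ and a Lagrangian torus fibration $M\to Q$ whose base is complete as an affine manifold. Let $\Osc(M)$ be the exact category of oscillatory modules that are locally multiples of the Weil representation (Definition \ref{dfn:weil}). Theorem \ref{thm:main} says the following.
\begin{enumerate}
\item There is a cohomologically fully faithful $A_\infty$ functor
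$$\Phi:\Fuk(M)\to D^b\Osc(M).$$
\item The module $\V_L$ is nonzero if and only if $L$ is \emph{weakly exact}, that is, $\omega$ vanishes on $\pi_2(M,L)$.
\item If $\pi_1(Q)$ is virtually polycyclic, then $\Phi(L)\cong\V_L$ for every weakly exact brane $L$, after a change of its grading and Pin structure.
\end{enumerate}
Under the hypothesis of (3), then, the modules $\V_L$ compute Floer cohomology, with all its higher products, for all the branes for which they do not vanish. The hypotheses hold for the Kodaira--Thurston manifold, and for every torus with a constant symplectic form that contains a weakly exact Lagrangian submanifold. On a torus with a rational form, $\Phi$ identifies the split-closed derived Fukaya category with the category generated by the $\V_L$ (Corollary \ref{cor:torus}).

Let us describe the argument. A Schur lemma for the Weil representation identifies $\Osc(M)$ with a category of Fr\'echet representations of a central extension $\tGa$ of $\pi_1(M)$. The sections of a twisted coherent sheaf on the rigid analytic mirror $Y$ of $M$, taken over a cover of $Y$ by an analytic torus, form such a representation. We show that this functor preserves all $\Ext$ groups (Theorem \ref{thm:coh}). Together with Abouzaid's theorem on the family Floer functor \cite{A2}, \cite{A3}, this gives (1).

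For (3), one has to compute the family Floer complex of $L$. We assume neither that $L$ is linear nor that it is transverse to the fibers. Weak exactness implies that the complex is induced from a subgroup of $\tGa$ and is defined over $\Z$. Serre duality on $Y$ forces the inducing representation to be finite dimensional. Reduction modulo primes and passage to finite covers then show that it is a sign character.

\begin{remark}
The closest earlier work is Tsygan's sequel \cite{T2}. It defines a local system of derived morphisms between oscillatory modules and computes it for the pair $L_0,L_m$ on the two-torus. The answer contains the theta functions, along with an extra factor, the cochain algebra of a parabolic subgroup. Our $\Ext$ groups are taken in $\Osc(M)$ and have no such factor. Tamarkin's sheaf-theoretic category of the two-torus is also discussed in \cite{T2}. In a different quantization of a torus, by a noncommutative Dolbeault algebra, Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW} attach modules to affine Lagrangian submanifolds and identify the spaces of morphisms with Floer cohomology. For mirror symmetry of tori, see \cite{PZ}, \cite{Fu}, \cite{KS}, \cite{AS}.
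\end{remark}

\begin{remark}
Several ideas below come from elsewhere. Sheaves on an elliptic curve are described as modules over an analytic quantum torus by Soibelman and Vologodsky \cite{SV}. The Koszul argument in Lemma \ref{lemma:local} goes back to Taylor \cite{Ta}; continuous homomorphisms between affinoid local systems are also central in \cite{A3}. The use of finite fields and finite covers in Lemma \ref{lemma:rank} is due to Fukaya, Seidel and Smith \cite{FSS}, who applied it to cotangent bundles. The analysis of holomorphic curves is quoted from \cite{A1}, \cite{A2}, \cite{A3}.
\end{remark}

\begin{remark}
The completion of $\V_L$ is not specified in \cite{T1}. We define it in \ref{ss:completion}; for $L_m$ it is the largest part of the Novikov completion on which the groupoid acts. We prove nothing about incomplete bases or polarizations with noncompact leaves. The extra hypothesis in (3) would follow from completeness by Auslander's conjecture. It is used only in Lemma \ref{lemma:rank}.
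\end{remark}

\section{The formal neighborhood}
\subsection{Coefficients}\label{ss:coeff}
For a field $\bk$, let $\K$ be the Novikov field of series $\sum\alpha_jT^{c_j}$ with $\alpha_j\in\bk$, $c_j\in\R$, $c_j\to+\infty$. Its absolute value is trivial on $\bk$, and $|T^c|=e^{-c}$. When dealing with oscillatory modules we put
$$\bk=\C((\hbar)),\qquad T^c=\exp(-\tfrac{c}{i\hbar}).$$
So the exponents are real, as in \cite{T2}, and the sign is the one for which the series $\theta_a$ converge.

All seminorms are non-archimedean. All Banach and Fr\'echet spaces are assumed to be of countable type, that is, to have a dense subspace of at most countable dimension over $\K$. Such Fr\'echet spaces are stable under closed subspaces, Hausdorff quotients and countable products \cite{PS}. By the open mapping theorem they form an exact category, exactness being that of the underlying vector spaces.

Every Banach space $U$ is injective in this category. Indeed, let $W_1\subset W$ be closed. A continuous map $W_1\to U$ is bounded for some continuous seminorm on $W$. After completing both spaces for this seminorm, we can extend the map, because a closed subspace of a Banach space of countable type is complemented \cite[Proposition 10.5]{Sch}.

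We regard the bounded derived category $D^b$ of an exact category as a differential graded category, namely the quotient of bounded complexes by acyclic ones.

\subsection{Multiples of the Weil representation}
We recall the objects of \cite[Section 2]{T1}. Give the variables $\fx_j,\fxi_j$, $1\le j\le n$, degree one, and $\hbar$ degree two. Let $\wA$ and $\bS$ be the completions of $\C[\fx,\fxi,\hbar^{\pm1}]$ and $\C[\fx,\hbar^{\pm1}]$ in the direction of increasing degree. The first is an algebra under the Moyal--Weyl product and contains the Lie algebra $\tg=\oih\C[[\fx,\fxi,\hbar]]$. It acts on $\bS$, with $\fxi_j$ acting by $i\hbar\,\partial/\partial\fx_j$. Put
$$\tG=\exp(\tfrac1{i\hbar}\R\oplus\C)\times\widetilde{\Sp}(2n,\R)\ltimes\exp(\tg_{\ge1}).$$
This group acts on $\wA$ and on the Lagrangian Grassmannian. Let $\tP$ be the stabilizer of $\ell_0=\{\fxi=0\}$.

For a complete locally convex $\K$-space $W$, let $\bS\hot W$ be the space of sums $\sum s_i\otimes w_i$, where $s_i$ runs through a $\bk$-basis of $\bS$ and $w_i\to0$. It carries the supremum seminorms. Every $\bk$-linear operator on $\bS$ extends to it by continuity. So $\tP$ acts on $\bS\hot W$ by the formulas of \cite{T1}, the elements $T^c$ acting as scalars. Define
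\begin{equation}\label{eq:HW}
\caH\boxtimes W=\K[\tG]\otimes_{\K[\tP]}(\bS\hot W).
\end{equation}
This is a direct sum of $\wA$-modules indexed by the Lagrangian subspaces $\ell\subset\R^{2n}$. For $W=\K$ it is the algebraic Weil representation $\caH$ of \cite{T1}. \emph{Morphisms} are $\K$-linear maps that commute with $\tG$ and $\wA$ and are continuous on each summand.

\begin{lemma}\label{lemma:schur}
The morphisms $\caH\boxtimes W\to\caH\boxtimes W'$ are exactly the maps $\mathrm{id}\boxtimes f$, where $f:W\to W'$ is continuous and linear.
\end{lemma}
\begin{proof}
We claim that the common kernel of the $\fxi_j$ in $\caH\boxtimes W'$ is the subspace $1\otimes W'$ of the summand $\ell_0$. The sequence $0\to\bk\to\bS\to\bS^n$ given by the partial derivatives is exact. It splits over $\bk$, so it remains exact after $\hot W'$. This settles the summand $\ell_0$.

If $\ell\ne\ell_0$, some real linear combination $l$ of the $\fxi_j$ does not vanish on $\ell$. Choose $g\in\widetilde{\Sp}$ with $g\ell_0=\ell$ and $g^{-1}(l)=\fx_1$. Then $l$ acts on the summand $\ell$ as $\fx_1$ acts on $\bS\hot W'$. This operator is injective, since it has a $\bk$-linear left inverse on $\bS$. The claim follows.

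A morphism therefore sends $1\otimes w$ to $1\otimes f(w)$ for a continuous $f$. Since $\bS=\wA\cdot1$, it agrees with $\mathrm{id}\boxtimes f$ on a dense subspace of the summand $\ell_0$. By continuity and $\tG$-equivariance it agrees with it everywhere.
\end{proof}

\section{Oscillatory modules and the fundamental group}
\subsection{The group $\tGa$}
From now on $M$ is a closed connected symplectic manifold of dimension $2n$ with a Lagrangian torus fibration $M\to Q$. We assume that $Q$ is complete. This means that $Q=\R^n/\Pi$, where $\Pi$ acts freely and properly by affine maps with integral linear parts. The pullback of the fibration to $\R^n$ is $T^*\R^n/\Z^n$ \cite{Du}. So the universal cover of $M$ is
$$X=T^*\R^n,\qquad\omega=d\lambda,\qquad\lambda=\xi\,dx.$$
Let $\Gamma$ be its group of deck transformations. Let $\tGa$ be the group of transformations of $X\times\R$ of the form
\begin{equation}\label{eq:tGa}
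(y,t)\mapsto(\gamma y,\,t+h(y)),\qquad\gamma\in\Gamma,\quad dh=\gamma^*\lambda-\lambda.
\end{equation}
It preserves the contact form $dt-\lambda$ and is a central extension of $\Gamma$ by $\R$.

Let $\Aff$ be the group of functions $a(x)=\langle\nu,x\rangle+c$ with $\nu\in\Z^n$ and $c\in\R$. Such a function acts by $(x,\xi,t)\mapsto(x,\xi+\nu,t+a(x))$. We get an exact sequence
\begin{equation}\label{eq:ext}
1\to\Aff\to\tGa\to\Pi\to1,
\end{equation}
in which $\Pi$ acts on $\Aff$ by change of variables.

In a \emph{representation} of $\tGa$ or of $\Aff$, we always require $c\in\R$ to act by the scalar $T^c$. Denote by $\Rep(\tGa)$ and $\Rep(\Aff)$ the exact categories of representations by continuous operators on Fr\'echet spaces.

\subsection{Modules of Weil type}
As in \cite{T1}, assume that $c_1(M)=0$ and lift the bundle of symplectic frames to $\widetilde{\Sp}(2n,\R)$. Let $\caH'$ be the associated bundle with fiber $\caH$. The lifted Fedosov connection $\tn$ on it has curvature $\oih\omega$.

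On $X$, the twisted bundle $\caH_M$ of \cite{T1} becomes an ordinary bundle $\caH_X$. It is the pullback of $\caH'$ with the flat connection $\tn-\oih\lambda$. The element \eqref{eq:tGa} acts on $\caH_X$ by the deck transformation multiplied by $T^{-h}=e^{h/i\hbar}$. The equation for $dh$ says that this action preserves the connection. The groupoid $\tG_X$ is the gauge groupoid of the principal $\tG$-bundle associated to the frames, and $\tG_M=\tG_X/\Gamma$, where $\Gamma$ acts through conjugation by $\tGa$.

An oscillatory module is a bundle with a flat connection and with compatible actions of the groupoid and of the bundles with fibers $\wA$ and $\tg$. Thus oscillatory modules on $M$ are $\Gamma$-equivariant oscillatory modules on $X$. Applying \eqref{eq:HW} fiberwise, we obtain an oscillatory module $\caH_X\boxtimes W$ on $X$; the connection and all the actions come from the first factor. If $W$ is a representation of $\tGa$, then $\R$ acts trivially on $\caH_X\boxtimes W$, and we put
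$$\V(W)=(\caH_X\boxtimes W)/\Gamma.$$

\begin{definition}\label{dfn:weil}
An oscillatory module on $M$ is \emph{of Weil type} if its pullback to $X$ is isomorphic to $\caH_X\boxtimes W$ for a Fr\'echet space $W$. These modules form the category $\Osc(M)$. Morphisms are continuous on fibers, and a sequence is exact if it is exact on fibers.
\end{definition}

\begin{prop}\label{prop:rep}
The functor $\V:\Rep(\tGa)\to\Osc(M)$ is an equivalence of exact categories.
\end{prop}
\begin{proof}
The groupoid $\tG_X$ is transitive, so a morphism $\caH_X\boxtimes W\to\caH_X\boxtimes W'$ is determined by its value on one fiber. By Lemma \ref{lemma:schur} it is $\mathrm{id}\boxtimes f$ with $f$ constant. Conversely, every such map preserves all the structures. It is $\Gamma$-equivariant if and only if $f$ is $\tGa$-equivariant. So $\V$ is fully faithful.

Suppose that $\caH_X\boxtimes W$ has a $\Gamma$-equivariant structure. For $g\in\tGa$, the action of its image in $\Gamma$ differs from $g\boxtimes\mathrm{id}$ by an automorphism $\mathrm{id}\boxtimes\rho(g)$. Then $\rho$ is a representation, and the module is $\V(W)$.

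Finally, $\V$ is exact, because null sequences lift along surjections of Fr\'echet spaces. It reflects exactness, because $W$ is a functorial direct summand of a fiber.
\end{proof}

\subsection{The induced module of a Lagrangian submanifold}\label{ss:induced}
Let $L\subset M$ be a closed connected Lagrangian submanifold. The summands indexed by the tangent spaces of $L$ form a subbundle $\bV_L\subset\caH'|_L$, on which $\tn$ is flat. An arrow of the groupoid $\tP_L$ is a pair $(\delta,p)$. Here $\delta$ is a homotopy class of paths in $L$, and $p$ is an arrow of the gauge groupoid between the ends of $\delta$ whose linear part preserves $TL$. The pair acts on $\bV_L$ by $p$. After $\delta$ is lifted to $X$, its image in $\tG_X$ is $T^{-\int_\delta\lambda}p$. The module of \cite[Section 4.1]{T1}, before completion, is
$$\V_L^0=\tG_M\times_{\tP_L}\bV_L.$$

Let $\tL\subset X$ be the preimage of $L$. The equation $dt=\lambda$ defines a foliation of $\tL\times\R$. The group $\tGa$ permutes its leaves $\Lambda$ transitively. Let $W_L^0$ be the $\K$-space spanned by symbols $[\Lambda]$ subject to
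$$[\Lambda+c]=T^c[\Lambda],\qquad c\in\R,$$
where $\Lambda+c$ is the shift in the $t$ direction. Give it the finest locally convex topology.

\begin{prop}\label{prop:VL}
One has $\V^0_L\cong\V(W_L^0)$. This module is nonzero if and only if $L$ is weakly exact.
\end{prop}
\begin{proof}
We have $\Lambda+c=\Lambda$ exactly when $c$ is a period of $\lambda$ on the corresponding component of $\tL$. These periods are the areas of the classes in $\pi_2(M,L)$. Since $T^c-1$ is invertible for $c\ne0$, each component contributes a line to $W_L^0$ if $L$ is weakly exact, and zero otherwise.

Let $y\in\tL$, $v\in\bV_{L,y}$, and let $g$ be an arrow of $\tG_X$ with source $y$. Put
\begin{equation}\label{eq:iso}
g\cdot v\mapsto T^{-t}\,gv\boxtimes[\Lambda],
\end{equation}
where $\Lambda$ is the leaf through $(y,t)$. The right hand side does not depend on $t$. Along a path $\delta$ in a leaf, $t$ increases by $\int_\delta\lambda$. Hence \eqref{eq:iso} respects the relations imposed by $\tP_L$. It commutes with the actions and with $\Gamma$. It preserves the connections, because $(\tn-\oih\lambda)(T^{-t}v)=T^{-t}\tn v$ along a leaf.

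To see that it is bijective, fix one point $y$ on each component of $\tL$. By \eqref{eq:HW}, inducing $\bV_{L,y}$ from $\tP$ gives one copy of $\caH$. The loops at $y$ impose on this copy the relations $T^c=1$ for all periods $c$. This is the description of $\V(W_L^0)$ obtained above.
\end{proof}

Suppose that $L$ is weakly exact. Fix a leaf $\Lambda$ and let $\Gamma_L\subset\tGa$ be its stabilizer. Then $\Gamma_L\cap\R=0$, and $\Gamma_L$ projects isomorphically onto the image of $\pi_1(L)$ in $\Gamma$. For a $\K[\Gamma_L]$-module $E$, write $\Ind E$ for the representation of $\tGa$ induced from $\R\times\Gamma_L$. Thus $W^0_L=\Ind\K$. Put
\begin{equation}\label{eq:NB}
N=\Gamma_L\cap\Aff,\quad\Pi_L=\Gamma_L/N,\quad B=\{x\in\R^n\mid a(x)=0\text{ for }a\in N\}.
\end{equation}
The lattice $N$ contains no nonzero constants. So $B$ is a nonempty affine subspace of dimension $n-\operatorname{rk}N$. It is preserved by the subgroup $\Pi_L\subset\Pi$.

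\subsection{The completion}\label{ss:completion}
Let $R$ be the $\K$-algebra spanned by symbols $T^a$, $a\in\Aff$, where $T^aT^b=T^{a+b}$ and the constant functions give the scalars $T^c$. It is the algebra of Laurent polynomials in $z_j=T^{x_j}$. It acts on every representation of $\Aff$.

By a \emph{polytope} we mean a compact subset $\Delta\subset\R^n$ defined by finitely many inequalities $a\ge0$, $a\in\Aff$. Let $\caO(\Delta)$ be the completion of $R$ for the norm
$$\Bigl\|\sum c_\nu z^\nu\Bigr\|=\max_{\nu,\;x\in\Delta}|c_\nu|e^{-\langle\nu,x\rangle}.$$
It is an affinoid algebra. A finitely generated module over it has a canonical Banach topology, and every module map from it to a Banach module is continuous \cite{BGR}. Write $I_r=[-r,r]^n$.

\begin{definition}
Let $W_L$ be the separated completion of $W_L^0$ with respect to all seminorms for which the operators $z_j^{\pm1}$ are bounded. Put $\V_L=\V(W_L)$.
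\end{definition}

In other words, the holonomy along the fibers of $M\to Q$ is required to be bounded. The group $\tGa$ preserves this family of seminorms, because it normalizes $\Aff$.

\begin{lemma}\label{lemma:completion}
The module $\V_L$ is nonzero if and only if $L$ is weakly exact. If all the modules $\caO(\Delta)\otimes_RW^0_L$ are finitely generated, then
$$W_L=\varprojlim_r\caO(I_r)\otimes_RW_L^0,$$
and $\V_L$ is of Weil type.
\end{lemma}
\begin{proof}
If $L$ is not weakly exact, then $W^0_L=0$. Otherwise $R[\Lambda]=R/(T^a-1,\ a\in N)$ is a direct summand of the $R$-module $W_L^0$. For $x\in B$, the rule $T^a[\Lambda]\mapsto T^{a(x)}$ defines a nonzero functional on it. The absolute value of this functional is a seminorm in our family. So $W_L\neq0$.

The Banach norm of $\caO(I_r)\otimes_RW^0_L$ defines a seminorm in our family, and $W_L^0$ has dense image in this module. Conversely, suppose that all $z_j^{\pm1}$ have norm at most $e^r$ for some seminorm. The completion for this seminorm is a Banach $\caO(I_r)$-module. The map from $W_L^0$ to it factors continuously through $\caO(I_r)\otimes_RW^0_L$. So the seminorms of the first kind are cofinal.
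\end{proof}

\section{Oscillatory modules and coherent sheaves}
In this section the field $\bk$ is arbitrary, except where $\Osc(M)$ is mentioned.

\subsection{Twisted sheaves on the mirror}
The algebras $\caO(\Delta)$ define affinoid subdomains of the analytic torus $\tY=(\operatorname{Spec}R)^{\rm an}$. The group $\Pi$ acts on $\tY$. The quotient $Y=\tY/\Pi$ is the mirror space of \cite{KS}, \cite{A1}. It is smooth, and it is proper because $Q$ is compact.

A \emph{twisted coherent sheaf} is a $\tGa$-equivariant coherent sheaf $\E$ on $\tY$ on which every $a\in\Aff$ acts as multiplication by $T^a$. Equivalently, it is a coherent sheaf on $Y$ twisted by the gerbe $\beta$ of \cite{A1}, which is the exponential of the class of \eqref{eq:ext} in $H^2(\Pi,\Aff)$. The sections
$$\E(\tY)=\varprojlim_r\E(I_r)$$
form an object of $\Rep(\tGa)$. By Kiehl's Theorems A and B \cite{Ki}, a coherent sheaf on $\tY$ has no higher cohomology, and $\E(\tY)$ has dense image in every $\E(I_r)$.

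We use a \v{C}ech model of the derived category. Choose a locally finite $\Pi$-invariant family of polytopes $\Delta_i$ whose interiors cover $\R^n$, with $g\Delta_i\cap\Delta_i=\emptyset$ for $g\ne1$. The group $\Pi$ acts freely on the simplices $\sigma$ of the nerve, with finitely many orbits. Put $\Delta_\sigma=\bigcap_{i\in\sigma}\Delta_i$ and $A_\sigma=\caO(\Delta_\sigma)$.

Let $\caP$ be the exact category of twisted presheaves of Banach modules. An object consists of Banach $A_\sigma$-modules $\E(\sigma)$, restriction maps $\E(\tau)\to\E(\sigma)$ for $\tau\subset\sigma$, and a compatible action of $\tGa$ in which $a\in\Aff$ acts by $T^a$. Let $D^b(Y,\beta)\subset D^b(\caP)$ be the triangulated subcategory generated by twisted coherent sheaves.

The topology does not affect this subcategory. Indeed, the functor $\E\mapsto\E(\sigma)$ is represented by the presheaf $\tau\mapsto\bigoplus_{g\in\Pi,\,g\sigma\subset\tau}A_\tau$, with or without topologies. A presheaf of finitely generated modules has a resolution by finite sums of these projective objects. So $D^b(Y,\beta)$ is the usual \v{C}ech model of twisted complexes with bounded coherent cohomology, as in \cite{A1}, \cite{A3}. By the theorems of Tate and Kiehl it does not depend on the cover.

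\subsection{The local computation}
\begin{lemma}\label{lemma:local}
Let $\E$ be a coherent sheaf on $\tY$, $\Delta$ a polytope, and $U$ a Banach $\caO(\Delta)$-module. Then restriction induces an isomorphism
$$\Ext^\bullet_{\caO(\Delta)}(\E(\Delta),U)\to\Ext^\bullet_{\Rep(\Aff)}(\E(\tY),U).$$
\end{lemma}
\begin{proof}
An object of $\Rep(\Aff)$ is a Fr\'echet space with commuting automorphisms $z_1,\ldots,z_n$. By \ref{ss:coeff}, $U$ is an injective Fr\'echet space. Hence the coinduced module $\operatorname{Map}(\Z^n,U)$ is injective in $\Rep(\Aff)$. The Koszul resolution of $U$ by such modules shows that, for every $W$, the groups $\Ext^\bullet_{\Rep(\Aff)}(W,U)$ are computed by the Koszul complex of the operators
$$\varphi\mapsto z_j\varphi-\varphi z_j\quad\text{on}\quad\Hom_{\rm cont}(W,U).$$
Since $U$ is a Banach space and $\E(\tY)$ has dense image in $\E(I_r)$,
$$\Hom_{\rm cont}(\E(\tY),U)=\varinjlim_r\Hom_{\rm cont}(\E(I_r),U).$$
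So we may replace $\E(\tY)$ by $\E(I_r)$, where $I_r\supset\Delta$.

Put $A=\caO(I_r)$. The map $A\to\caO(\Delta)$ is flat, so the left hand side equals $\Ext_A^\bullet(\E(I_r),U)$. It remains to prove that
$$\Ext_A^\bullet(F,U)\to\Ext^\bullet_{\Rep(\Aff)}(F,U)$$
is bijective for every finitely generated $A$-module $F$. This is a morphism of $\delta$-functors in $F$. By dimension shifting it is enough to take $F=A$.

We have $\Hom_{\rm cont}(A,U)=\Hom_{A,\rm cont}(A\hot A,U)$, where $A$ acts on the first factor. Write $z,z'$ for the variables of the two factors. We claim that the Koszul complex of the elements $z_j-z'_j$ of $A\hot A$, augmented by the multiplication map to $A$, has a continuous $A$-linear contracting homotopy. For $n=1$ it is given by the inclusion of the first factor and by
$$f(z,z')\mapsto\frac{f(z,z')-f(z,z)}{z-z'}.$$
This map is bounded, because $\|(z'^m-z^m)/(z-z')\|\le e^r\|z'^m\|$ for all $m\in\Z$. For general $n$, take the completed tensor product of $n$ such complexes. Hence $\Ext^\bullet_{\Rep(\Aff)}(A,U)$ is $U$, placed in degree zero, as required.
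\end{proof}

\subsection{The embedding}
\begin{thm}\label{thm:coh}
There is a cohomologically fully faithful differential graded functor $D^b(Y,\beta)\to D^b\Osc(M)$ that sends a twisted coherent sheaf $\E$ to an object isomorphic to $\V(\E(\tY))$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:rep} we can work in $\Rep(\tGa)$. The alternating \v{C}ech complex $\cC^q\E=\prod_{\dim\sigma=q}\E(\sigma)$ is an exact functor from $\caP$ to bounded complexes in $\Rep(\tGa)$. So it induces a differential graded functor of derived categories. For coherent $\E$, the complex $\cC\E$ is a resolution of $\E(\tY)$, by Kiehl's theorem. It suffices to show that
\begin{equation}\label{eq:compare}
\Ext^\bullet_{\caP}(\E,\E')\to\Ext^\bullet_{\Rep(\tGa)}(\cC\E,\cC\E')
\end{equation}
is bijective for coherent $\E$ and every $\E'$ in $\caP$.

Evaluation at $\sigma$ has an exact right adjoint $j_\sigma$, given by
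$$(j_\sigma U)(\tau)=\prod_{g\in\Pi,\ \tau\subset g\sigma}gU.$$
Consider the unit $\E'\to\prod j_\sigma\E'(\sigma)$, the product being over representatives of the orbits of simplices. It is a split injection at every simplex. If $\E'$ vanishes on the simplices of dimension $>q$, then the cokernel vanishes on the simplices of dimension $\ge q$. By induction and the five lemma, we may assume that $\E'=j_\sigma U$.

The left hand side of \eqref{eq:compare} is now $\Ext^\bullet_{A_\sigma}(\E(\sigma),U)$. Let $C^\bullet(\sigma)$ be the simplicial cochain complex of the simplex $\sigma$; it is a resolution of $\K$. The complex $\cC j_\sigma U$ is coinduced from the complex $U\otimes C^\bullet(\sigma)$ of representations of $\Aff$. Coinduction is an exact right adjoint of restriction. So the right hand side is $\Ext^\bullet_{\Rep(\Aff)}(\E(\tY),U)$.

To identify the map, consider the restriction of cochains to the faces of $\sigma$,
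$$r_{\mathcal F}:\cC{\mathcal F}\to{\mathcal F}(\sigma)\otimes C^\bullet(\sigma).$$
It is $\Aff$-equivariant and natural in ${\mathcal F}\in\caP$. For ${\mathcal F}=j_\sigma U$ it is the counit of coinduction. For ${\mathcal F}=\E$ it is quasi-isomorphic to the restriction $\E(\tY)\to\E(\sigma)$. By naturality, \eqref{eq:compare} is the map of Lemma \ref{lemma:local}.
\end{proof}

\section{Lagrangian submanifolds and the Fukaya category}
\subsection{The family Floer complex}\label{ss:floer}
A \emph{brane} is a closed connected Lagrangian submanifold that bounds no nonconstant holomorphic discs for a chosen tame almost complex structure, together with a grading relative to the fibration and a relative Pin structure as in \cite{A1}. The condition on discs is automatic for weakly exact submanifolds. Let $\Fuk(M)$ be the Fukaya category of branes over $\K$, as in \cite{A2}, \cite{A3}. We use the covariant conventions of \cite{A1}, \cite{A2}.

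\begin{thm}[Abouzaid \cite{A2}, \cite{A3}]\label{thm:abouzaid}
Let $M\to Q$ be a Lagrangian torus fibration of a closed symplectic manifold with $\pi_2(Q)=0$, and let $\bk$ be any field. Family Floer theory defines a cohomologically fully faithful $A_\infty$ functor $\Fuk(M)\to D^b(Y,\beta)$, $L\mapsto C_L$.
\end{thm}

In particular,
\begin{equation}\label{eq:end}
\Ext^\bullet(C_L,C_L)\cong H^\bullet(L;\K).
\end{equation}

We also need the construction of the object $C_L$ from \cite{A1}, \cite{A2}, which we restate in our notation. One takes a sufficiently fine cover. For each orbit of simplices $\sigma$, one has a Hamiltonian isotopy $\phi_\sigma$ that makes $L$ transverse to the fibers over $\Delta_\sigma$. Normalize the Hamiltonians to have mean zero. Then $\phi_\sigma$ lifts to a contact transformation of $X\times\R$ commuting with $\tGa$. Over $\Delta_\sigma$, the image $\phi_\sigma(\Lambda)$ of a leaf is a union of one-jets of functions $S$. We say that these functions \emph{belong to} $\Lambda$.

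The $A_\sigma$-module $C_L(\sigma)$ is generated by symbols $T^S$, for all such $S$ and all leaves, subject to $T^{S+a}=T^aT^S$. We suppress the orientation lines. The module is free of finite rank. At $x\in\Delta_\sigma$, the symbol $T^S$ stands for $T^{S(x)}$ times the Floer generator $(x,dS(x))$. The \emph{structure maps} are the differentials, the restriction maps $C_L(\tau)\to C_L(\sigma)$, and the homotopies between their compositions. The restriction maps become quasi-isomorphisms after extension of scalars to $A_\sigma$. Continuation maps show that $C_L$ does not depend on the choices, up to quasi-isomorphism.

Each structure map counts rigid strips with one side on a fiber and the other on a Hamiltonian translate of $L$, which may move along the strip. A strip contributes a sign times $T$ raised to its topological energy. Lift a strip to $X$, and suppose that its input $S$ belongs to $\Lambda$. Following the second side of the strip, we arrive at an output $S'$ that also belongs to $\Lambda$. The form $\lambda$ vanishes on the first side, which lies over some point $x$. By Stokes' formula the energy is $S'(x)-S(x)$. So every structure map has the form
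\begin{equation}\label{eq:integral}
T^S\mapsto\sum_{S'}n_{S,S'}\,T^{S'},\qquad n_{S,S'}\in\Z,
\end{equation}
where $S'$ belongs to the same leaf as $S$. The integers $n_{S,S'}$ do not depend on $\bk$, and the sum converges for every $\bk$.

\subsection{Weakly exact branes}
Fix a weakly exact brane $L$ and a leaf $\Lambda$, and use the notation \eqref{eq:NB}. In this subsection $\bk$ is either $\C((\hbar))$ or $\overline\F_p$, and $\bk_0$ is its prime field.

Let $A'_\sigma$ be the closure in $A_\sigma$ of the group algebra $\K[N]$, spanned by $T^a$, $a\in N$. It is the affinoid algebra of the image of $\Delta_\sigma$ under the affine surjection $\R^n\to\Hom(N,\R)$, whose zero fiber is $B$. The inclusion $A'_\sigma\to A_\sigma$ comes from a surjective homomorphism of tori, up to a translation, and is surjective on the points of the affinoids. So it is faithfully flat of relative dimension $\dim B$.

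Let $D(\sigma)\subset C_L(\sigma)$ be the $A'_\sigma$-span of the symbols $T^S$ that belong to $\Lambda$. Two of these functions differ by an element of $\Aff$ only if this element lies in $N$. So $D(\sigma)$ is free of finite rank over $A'_\sigma$. By \eqref{eq:integral}, all structure maps preserve $D$. The group $\Gamma_L$ acts on $D$. Sorting the generators according to the $\Aff$-orbits of leaves, we get
\begin{equation}\label{eq:decomp}
C_L(\sigma)=\bigoplus_{g\in\Pi/\Pi_L}g\bigl(A_{g^{-1}\sigma}\otimes_{A'_{g^{-1}\sigma}}D(g^{-1}\sigma)\bigr),
\end{equation}
compatibly with the structure maps. For each $\sigma$, only finitely many summands are nonzero.

\begin{lemma}\label{lemma:finite}
The spaces $H^\bullet(D(\sigma))$ are finite dimensional over $\K$.
\end{lemma}
\begin{proof}
The modules $A_\sigma\otimes_{A'_\sigma}H^\bullet(D(\sigma))$ form a direct summand of the cohomology of $C_L$, hence a coherent sheaf on $\tY$. Let $Z$ be its reduced support, which is nonempty by \eqref{eq:end} and \eqref{eq:decomp}. Put $d=\dim Z$. Since $A'_\sigma\to A_\sigma$ is faithfully flat of relative dimension $\dim B$, it is enough to prove that $d\le\dim B$.

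The subspace $Z$ is $\Pi_L$-invariant, and its translates $gZ$, $g\in\Pi/\Pi_L$, form a locally finite family. Put
$$\omega_Z=\sExt^{n-d}(\caO_Z,\Omega^n_{\tY}),\qquad\caK=\bigoplus_{g\in\Pi/\Pi_L}g\,\omega_Z.$$
The sheaf $\caK$ is $\Pi$-equivariant. It descends to an untwisted coherent sheaf on $Y$ with support of dimension $d$. Serre duality on the smooth proper space $Y$ \cite{vdP}, \cite{Be} says that $H^d(Y,\caK)$ is dual to $\Ext^{n-d}(\caK,\Omega_Y^n)$. The sheaves $\sExt^j(\caK,\Omega_Y^n)$ vanish for $j<n-d$. Therefore
$$H^d(Y,\caK)^*=H^0\bigl(\tY,\sExt^{n-d}(\omega_Z,\Omega^n_{\tY})\bigr)^{\Pi_L}.$$
The biduality map $\caO_Z\to\sExt^{n-d}(\omega_Z,\Omega^n_{\tY})$ is equivariant, and it is generically an isomorphism on the components of dimension $d$. The image of $1$ is a nonzero invariant section. So $H^d(Y,\caK)\ne0$.

On the other hand, Kiehl's theorem and Shapiro's lemma give
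$$H^d(Y,\caK)=H^d(\Pi,\caK(\tY))=H^d(\Pi_L,\omega_Z(\tY)).$$
The group $\Pi_L$ acts freely and properly on the affine space $B$. So its cohomological dimension is at most $\dim B$, and $d\le\dim B$.
\end{proof}

\begin{lemma}\label{lemma:support}
If $\Delta_\sigma\cap B=\emptyset$, then $D(\sigma)$ is acyclic.
\end{lemma}
\begin{proof}
A homomorphism $u:\R\to\bk^\times$ defines an isometric automorphism $T^c\mapsto u(c)T^c$ of $\K$. Since $\bk^\times$ contains the multiplicative group of an algebraically closed field, these homomorphisms separate the points of $\R$. So the common fixed field is $\bk$.

Let such an automorphism act on $A'_\sigma$ through the coefficients of the monomials $T^a$, $a\in N$. By \eqref{eq:integral}, it fixes the matrix of the differential of $D(\sigma)$. It therefore acts semilinearly on $H^\bullet(D(\sigma))$ and commutes with each $T^a$, $a\in N$. By Lemma \ref{lemma:finite}, $T^a$ has a characteristic polynomial on this space, and we see that its coefficients lie in $\bk$. The eigenvalues of the invertible operator $T^a$ thus have absolute value one. So the support of $H^\bullet(D(\sigma))$ lies over $0\in\Hom(N,\R)$. If the support is nonempty, then $\Delta_\sigma$ meets $B$.
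\end{proof}

\begin{lemma}\label{lemma:induced}
There are a graded $\Z[\Gamma_L]$-module $E$, finitely generated over $\Z[N]$, and a finite dimensional graded $\bk_0[\Gamma_L]$-module $E_{\bk_0}$ for every prime field $\bk_0$, with the following properties. One has $E_\Q=E\otimes\Q$, and there are exact sequences
\begin{equation}\label{eq:uct}
0\to E^j/pE^j\to E^j_{\F_p}\to\ker(p:E^{j+1}\to E^{j+1})\to0.
\end{equation}
The cohomology sheaves of $C_L$ are given by
\begin{equation}\label{eq:induced}
H^j(C_L(\sigma))=A_\sigma\otimes_R\Ind(\K\otimes_{\bk_0}E^j_{\bk_0}).
\end{equation}
\end{lemma}
\begin{proof}
Consider the simplices for which $\Delta_\sigma$ meets $B$. At a point of $B$ all the monomials $T^a$, $a\in N$, have absolute value one. In characteristic zero, so does every nonzero integer. The convergent sums \eqref{eq:integral} that define $D$ are therefore finite. Thus
$$D(\sigma)=A'_\sigma\otimes_{\Z[N]}D_\Z(\sigma),$$
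where $D_\Z(\sigma)$ is a finite complex of free $\Z[N]$-modules of finite rank, independent of $\bk$. All structure maps between these simplices are defined over $\Z[N]$.

The map $\bk_0[N]\to A'_\sigma$ is flat. If $F$ is a $\bk_0[N]$-module of finite length, the eigenvalues of $N$ on it are algebraic over $\bk_0$. So $\K\otimes_{\bk_0}F$ is supported in the affinoid of $A'_\sigma$, and
\begin{equation}\label{eq:length}
A'_\sigma\otimes_{\bk_0[N]}F=\K\otimes_{\bk_0}F.
\end{equation}
In particular the map is faithfully flat. By Lemma \ref{lemma:finite}, $H^\bullet(D_\Z(\sigma)\otimes\bk_0)$ has finite length, hence finite dimension.

Faithful flatness also shows that the restriction maps $D_\Z(\tau)\to D_\Z(\sigma)$ are quasi-isomorphisms over every prime field. A complex of free abelian groups that is acyclic over $\Q$ and over all $\F_p$ is acyclic. Applying this to the cones, we see that the restriction maps are quasi-isomorphisms over $\Z$.

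The groups $H^\bullet(D_\Z(\sigma))$ thus form a $\Gamma_L$-equivariant local system on the nerve of the cover of $B$ by the convex sets $\Delta_i\cap B$. This nerve is contractible. So the local system is a $\Gamma_L$-module, which we call $E$. Define $E_{\bk_0}$ in the same way from $D_\Z\otimes\bk_0$. The relations between $E$ and $E_{\bk_0}$ are the universal coefficient theorem. For every $\sigma$ we have
$$H^j(D(\sigma))=A'_\sigma\otimes_{\bk_0[N]}E^j_{\bk_0}.$$
If $\Delta_\sigma$ meets $B$, this holds by flatness. Otherwise both sides vanish: the left by Lemma \ref{lemma:support}, and the right because the eigenvalues of $N$ have absolute value one. Now \eqref{eq:decomp} gives \eqref{eq:induced}.
\end{proof}

\begin{lemma}\label{lemma:rank}
Assume that $\Pi$ is virtually polycyclic. Then $E_\Q$ is one-dimensional, and $\Gamma_L$ acts on it by a character with values in $\{\pm1\}$.
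\end{lemma}
\begin{proof}
We first show that $\dim E_{\F_p}=1$ for every $p$. Take $\bk=\overline\F_p$. By \eqref{eq:end}, $E_{\F_p}\ne0$. Let $i\le j$ be its lowest and highest degrees. Then
$$\Ext^{i-j}(C_L,C_L)=\Hom(H^j(C_L),H^i(C_L)).$$
By \eqref{eq:induced} and faithful flatness, this space contains
$$\K\otimes_{\F_p}\Hom_{\Gamma_L}(E^j_{\F_p},E^i_{\F_p}).$$
By \eqref{eq:end}, it is zero if $i<j$ and one-dimensional if $i=j$. This proves the assertion when $\Gamma_L$ acts trivially on $E_{\F_p}$.

In general, $E_{\F_p}$ is a finite set. So the kernel $\Gamma_1$ of the action has finite index in $\Gamma_L$. Regard both as subgroups of the virtually polycyclic group $\Gamma$. By Malcev's theorem \cite{Ma}, every subgroup of $\Gamma$ is an intersection of subgroups of finite index. Hence there is a subgroup $\Gamma'$ of finite index with $\Gamma'\cap\Gamma_L=\Gamma_1$.

The manifold $M'=X/\Gamma'$ is again a closed Lagrangian torus fibration with complete base. The image $L'$ of $\Lambda$ in $M'$ is a connected finite cover of $L$, and it is a weakly exact brane. Compute $C_{L'}$ using the pullbacks of all the choices made for $L$. The generators and the strips in $X$ are the same as before. So are the space $B$ and the complexes of abelian groups $D_\Z(\sigma)$. The module $E_{\F_p}$ for $L'$ is therefore the restriction of the one for $L$ to $\Gamma_1$. The action is now trivial, and the previous argument applies.

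We pass to integer coefficients. The torsion subgroup $E_t\subset E$ has bounded exponent, because $\Z[N]$ is noetherian. If $E$ has an element of order $p$, then $E_t\ne pE_t$, and hence $E\ne pE$. Both outer terms of \eqref{eq:uct}, summed over $j$, are then nonzero. This contradicts $\dim E_{\F_p}=1$. So $E$ is torsion free, and $\dim E/pE=1$ for every $p$.

By generic freeness, $E[1/m]$ is a free $\Z[1/m]$-module for some $m\ge1$. Taking $p\nmid m$, we find that $\dim E_\Q=1$. An element of $\Gamma_L$ acts on $E\subset E_\Q$ by a rational number $r$, so $E$ is a module over $\Z[r,r^{-1}]$. If $r\ne\pm1$, this ring contains $1/p$ for some $p$, which contradicts $E\ne pE$.
\end{proof}

\subsection{The comparison theorem}
We return to $\bk=\C((\hbar))$.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected symplectic manifold with $c_1(M)=0$, and let $M\to Q$ be a Lagrangian torus fibration with complete base.
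\begin{enumerate}
\item There is a cohomologically fully faithful $A_\infty$ functor
$$\Phi:\Fuk(M)\to D^b\Osc(M).$$
\item For a closed connected Lagrangian submanifold $L$, the module $\V_L$ is nonzero if and only if $L$ is weakly exact.
\item Assume that $\pi_1(Q)$ is virtually polycyclic, and let $L$ be a weakly exact brane. Then $\V_L$ is of Weil type, and the grading and the Pin structure of $L$ can be changed so that $\Phi(L)\cong\V_L$.
\end{enumerate}
In particular, for branes normalized as in \textup{(3)},
$$\Ext^j_{\Osc(M)}(\V_L,\V_{L'})\cong HF^j(L,L')\quad\text{for all }j.$$
The full subcategory of $\Fuk(M)$ on these branes is $A_\infty$ quasi-equivalent to the full subcategory of $D^b\Osc(M)$ on the modules $\V_L$.
\end{thm}
\begin{proof}
Let $\Phi$ be the composition of the functors of Theorems \ref{thm:abouzaid} and \ref{thm:coh}. This proves (1). Statement (2) is part of Lemma \ref{lemma:completion}.

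For (3), Lemma \ref{lemma:rank} says that $E_\Q$ is a sign character $\varepsilon$ of $\Gamma_L$, placed in a single degree. Shift the grading of $L$ so that this degree is zero. The character $\varepsilon$ defines a class in $H^1(L;\Z/2)$. Changing the Pin structure by this class tensors the orientation lines with the corresponding local system of signs \cite[Section 11]{Se}. This replaces $E$ by $E\otimes\varepsilon$. So we may assume that $\varepsilon$ is trivial.

By \eqref{eq:induced}, $C_L$ is now isomorphic to the twisted coherent sheaf
$$\Delta\mapsto\caO(\Delta)\otimes_R\Ind\K=\caO(\Delta)\otimes_RW_L^0.$$
Here only finitely many translates $gB$, $g\in\Pi/\Pi_L$, meet a given polytope, by \eqref{eq:decomp}, so these modules are finitely generated. By Lemma \ref{lemma:completion}, the space of sections of this sheaf over $\tY$ is $W_L$. Theorem \ref{thm:coh} gives $\Phi(L)\cong\V(W_L)=\V_L$.
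\end{proof}

\section{The case of a torus}
\subsection{Tori of arbitrary dimension}
\begin{cor}\label{cor:torus}
Let $M=\R^{2n}/\Gamma$ be a torus with a constant symplectic form $\omega$.
\begin{enumerate}
\item If $M$ contains a closed weakly exact Lagrangian submanifold, then it has a linear Lagrangian fibration, and all of Theorem \ref{thm:main} applies.
\item If $\omega$ is rational on $\Gamma$, then, for a suitable linear fibration, $\Phi$ induces an equivalence between the split-closed derived Fukaya category and the thick subcategory of $D^b\Osc(M)$ generated by the modules $\V_L$ of weakly exact branes.
\end{enumerate}
\end{cor}
\begin{proof}
Let $L$ be connected and weakly exact. The definitions of $\tGa$ and $\Gamma_L$ use only a primitive of $\omega$ on $\R^{2n}$. The group $\Gamma_L$ injects into $\Gamma$, so it is abelian. The commutator in $\tGa$ is given, up to sign, by $\omega$. Hence the image of $\Gamma_L$ is an isotropic lattice, of rank $r$ say. The submanifold $L$ lifts to a closed weakly exact submanifold of $\R^{2n}/\Gamma_L\cong T^*({\mathbb T}^r)\times\C^{n-r}$. If $r<n$, the lift is displaceable, and by Gromov's theorem \cite{Gr} it bounds a nonconstant holomorphic disc. So $r=n$, and the translates of the span of $\Gamma_L$ form the required fibration. Its base is a flat torus.

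If $\omega$ is rational, the normal form of an alternating form on a lattice presents $M$ as a product of two-tori $\R^2/(b_j\Z\times\Z)$, $b_j>0$. Take the product fibration. Then $\beta$ is trivial, and $Y$ is the product of the Tate curves $\K^\times/T^{b_j\Z}$. It is projective, so its coherent sheaves are algebraic. The module of the linear torus $\{\xi_j=mx_j/b_j\}$ corresponds to the sheaf generated on $\tY$ by $T^{m\sum x_j^2/2b_j}$. This is ${\mathcal L}^m$, where ${\mathcal L}$ is the exterior product of line bundles of degree one.

By \cite[Theorem 4]{Or}, $n+1$ consecutive powers of a very ample line bundle split-generate the derived category of a smooth projective variety of dimension $n$. So the tori with $m=3,6,\ldots,3(n+1)$ give split generators of $D^b(Y)$. This category is split-closed. By Theorems \ref{thm:abouzaid}, \ref{thm:coh} and \ref{thm:main}, both categories in (2) are identified with it.
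\end{proof}

\begin{example}
The standard four-torus contains branes of genus two, obtained by surgery on two linear tori that meet at one point \cite{AS}. The fundamental group of such a surface $L$ maps onto $\Gamma$, which is not isotropic. So $L$ is not weakly exact and $\V_L=0$, while $HF^\bullet(L,L)\neq0$. Thus the rule $L\mapsto\V_L$ does not embed the whole Fukaya category. The functor $\Phi$ assigns to $L$ a nonzero complex of oscillatory modules.
\end{example}

\subsection{The two-torus and theta functions}
Let $M=\R^2/\Z^2$. The leaves for $L_m$ are the one-jets of the functions $S_k+c$, where $S_k=mx^2/2+kx$, $k\in\Z$. Write $T^S$ for the class of the one-jet of $S$. By Lemma \ref{lemma:completion}, $W_{L_m}$ consists of the series $\sum c_kT^{S_k}$ that converge in $\K$ for every real value of $x$. The Novikov completion of one fiber of $\V^0_{L_m}$ asks for convergence at one value of $x$. Since the groupoid joins all fibers, ours is the largest subspace on which it acts.

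By Theorem \ref{thm:coh}, $\Ext^\bullet(\V_{L_m},\V_{L_{m+d}})$ is the cohomology of a line bundle of degree $d$ on the Tate curve. For $d\neq0$, a morphism is multiplication by a convergent series $\sum_{\nu\in\frac1d\Z}c_\nu T^{d(x+\nu)^2/2}$ that is invariant under $x\mapsto x+1$. Invariance means that $c_{\nu+1}=c_\nu$. For $d>0$, the series
\begin{equation}\label{eq:theta}
\sum_{\nu\in a+\Z}T^{d(x+\nu)^2/2},\qquad a\in\tfrac1d\Z/\Z,
\end{equation}
therefore form a basis of all morphisms, and $\Ext^1=0$. For $d<0$ there are no nonzero morphisms, and $\Ext^1$ has dimension $|d|$.

The series \eqref{eq:theta} are the morphisms $\theta_a$ of \cite{T1}. Indeed, let $e_k$ be the transport along the fiber from $(x,mx+k)$ to $(x,\xi)$, which is written there as $\exp(\oih(\xi-mx-k)\fx)$. Define $e'_k$ in the same way for $L_{m+d}$. By \eqref{eq:iso}, the term $\nu$ of \eqref{eq:theta} sends $e_k$ to
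$$e^{-\frac d{2i\hbar}(x+\nu)^2}e'_{k+d\nu}=e^{-\frac d{2i\hbar}(x+\nu)^2}e^{-\frac d{i\hbar}(x+\nu)\fx}\,e_k.$$
The remaining factor $e^{-\frac d{2i\hbar}\fx^2}$ of $\theta_a$ is the change between the frames of $\caH'$ adapted to $L_m$ and to $L_{m+d}$.

\end{document}
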